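\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title{Class groups of orders in a fixed number field}
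\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite abelian groups are class groups of orders in a given number field. We solve this problem for $\BQ(\sqrt5)$: the class groups of binary quadratic forms of discriminant $5f^2$ are exactly the direct sums of cyclic groups of even order. In particular, every finite abelian group is a principal genus. We also prove that every finite abelian group with at most $119$ generators is the class group of an order in $\BQ(\cos(2\pi/241))$, and that $119$ is optimal for this field. The existence statements use the extended Riemann hypothesis, for which proofs have recently been announced.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to decide, for a finite abelian group $A$, whether
\begin{equation}\label{problem}
\Pic(\CO)\cong A
\end{equation}
for some order $\CO$ in a number field. Orders in quadratic fields lead to the class groups of binary quadratic forms of Gauss. The problem has been approached from two directions. In the first, the field varies with $A$ and the requirement (\ref{problem}) is weakened. Every finite abelian group is known to be

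$\bullet$ the class group of a Dedekind domain (see \cite{Cla});

$\bullet$ the class group of a ring of $S$-integers (see \cite{Per});

$\bullet$ a subgroup of the class group of a cyclotomic field (see \cite{Cor});

$\bullet$ the $\ell$-part of the class group of a number field, if it is an $\ell$-group (see \cite{Yah}).

In the second direction, the field is fixed and the order varies. This goes back to Dirichlet, who found infinitely many real quadratic orders with the same class number. For a prime conductor, the class number is governed by the multiplicative order of the fundamental unit modulo that prime. Under the extended Riemann hypothesis, such orders can be studied by Hooley's method for primitive roots \cite{Ho}, which was extended to number fields in \cite{CW} and \cite{Le}. The closest results to ours are those for real quadratic units in \cite{Go}, \cite{CKY} and \cite{Ro}, and the case of cyclic groups below is essentially contained in this body of work. To determine which non-cyclic groups occur, one has to allow many primes in the conductor. Two obstacles then appear.

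O1: the contributions of different primes interact, while the number of units stays fixed.

O2: in a quadratic field, every odd unramified prime in the conductor contributes a group of even order.

We deal with (O1) by choosing the primes one after another. A single unit then removes all the unwanted parts at once, and the units only contribute signs to the parts that we keep (see Proposition \ref{glue}). The obstacle (O2) is a true obstruction, and it persists in every degree (see Proposition \ref{nec}). The units can cancel a bounded number of factors of order $2$, and we find this number exactly for real fields of prime conductor.

We use the following notation. For a number field $K$, the ring of integers is $\CO_K$, the class group is $\Cl(K)$ and $U=\CO_K^\times$. For an order $\CO$ in $K$, the group of invertible fractional ideals modulo principal ones is $\Pic(\CO)$. The group of proper equivalence classes of primitive binary quadratic forms of non-square discriminant $\Delta>0$ is $C(\Delta)$. Its subgroup of squares is the principal genus. For a finite abelian group $A$ and a prime $\ell$, put $\rk_\ell A=\dim_{\BF_\ell}A/\ell A$. This number does not increase on passing to a subgroup or a quotient. The group of $m$-th roots of unity is $\mu_m$, and $\BQ^{ab}$ is the maximal abelian extension of $\BQ$.

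\begin{defi}
The kernel group of an order $\CO$ in $K$ is
$$D(\CO)=\ker[\Pic(\CO)\rightarrow\Cl(K)].$$
\end{defi}

Thus $D(\CO)=\Pic(\CO)$ when $K$ has class number one.

By ERH we mean the statement that, for every number field $F$, all zeros of $\zeta_F(s)$ with $0<\mathrm{Re}(s)<1$ lie on the line $\mathrm{Re}(s)=1/2$. Proofs are given in the recent preprints \cite{ERH1} and \cite{ERH2}, which we quote and have not checked. A reader who does not wish to rely on them should regard our existence statements as conditional on ERH. It enters only through Proposition \ref{primes} and through one class number taken from \cite{Mi}. The results of \S2 do not use it.

Our first main result is a complete classification for one field (see Theorem \ref{forms} and Corollary \ref{genus}).

\begin{thm}\label{intro1}
Let $A$ be a finite abelian group.

(1) One has $A\cong C(5f^2)$ for some $f\geq1$ if and only if $A$ is a direct sum of cyclic groups of even order.

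(2) One has $A\cong\Pic(\CO)$ for some order $\CO$ in $\BQ(\sqrt5)$ if and only if $\rk_\ell A\leq\rk_2A+1$ for all primes $\ell$.

(3) The group $A$ is isomorphic to the principal genus of discriminant $5f^2$ for infinitely many $f$.
\end{thm}

In higher degree there are more units, and more groups occur (see Theorem \ref{main} and Corollary \ref{241}).

\begin{thm}\label{intro2}
Let $q$ be a prime and let $K$ be a subfield of $\BQ(\cos(2\pi/q))$ of degree $n\geq2$. Every finite abelian group $A$ with
$$\rk_\ell A\leq\rk_2A+n-1\quad\text{for all primes }\ell$$
is the kernel group of infinitely many orders in $K$. The number $n-1$ cannot be replaced by $n$. In particular, every finite abelian group with at most $119$ generators is the class group of an order in a number field.
\end{thm}

We do not prove that (\ref{problem}) is solvable for every $A$. By Corollary \ref{barrier}, this would imply that infinitely many number fields have class number a power of $3$, which to our knowledge is open. In particular, no fixed field suffices.

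The plan is as follows. Section 2 contains the necessary conditions. In \S3 we find primes at which the units have prescribed reduction. Theorem \ref{intro2} is proved in \S4 and Theorem \ref{intro1} in \S5.

\section{Necessary conditions from the $2$-rank}

Let $\CO$ be an order in a number field $K$ of degree $n$. For a prime $p$, put
$$L_p=(\CO_K\otimes\BZ_p)^\times/(\CO\otimes\BZ_p)^\times .$$
This group is finite, and it is trivial for almost all $p$. By \cite[Chapter I, \S12]{Ne}, the map $\Pic(\CO)\to\Cl(K)$ is surjective and
\begin{equation}\label{kernel}
D(\CO)\cong\coker\Big(U\longrightarrow\bigoplus_pL_p\Big).
\end{equation}
In this section we show that many large cyclic $3$-groups in $D(\CO)$ force a large $2$-rank.

\begin{lem}\label{local}
Let $3^e$ be the largest power of $3$ not exceeding $n$. Then $\rk_3(3^eL_p)\leq\rk_2L_p$ for all $p\geq5$.
\end{lem}

\begin{proof}
The prime-to-$p$ part of $L_p$ is a direct sum, over the maximal ideals $\mathfrak m$ of $\CO$ above $p$, of groups
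$$G=\Big(\prod_{j=1}^g\BF_{Q^{f_j}}^\times\Big)\Big/\BF_Q^\times .$$
Here $\BF_Q=\CO/\mathfrak m$, and the $\BF_{Q^{f_j}}$ are the residue fields of the primes of $\CO_K$ above $\mathfrak m$. It is enough to treat each $G$.

If all $f_j$ are even, then $\BF_Q^\times$ consists of squares in the product. Hence $\rk_2G=g$, while $G$ has $g$ generators.

Otherwise we may assume that $f_1$ is odd. The first projection gives an exact sequence
$$1\rightarrow\prod_{j=2}^g\BF_{Q^{f_j}}^\times\rightarrow G\rightarrow\BF_{Q^{f_1}}^\times/\BF_Q^\times\rightarrow1 .$$
The last group has order $1+Q+\dots+Q^{f_1-1}$. This number is prime to $3$ if $Q\equiv-1\pmod3$, and it has the same $3$-adic valuation as $f_1\leq n$ if $Q\equiv1\pmod3$. So the $3$-part of $3^eG$ lies in the first group, and $\rk_3(3^eG)\leq g-1\leq\rk_2G$.
\end{proof}

\begin{prop}\label{nec}
(1) With $e$ as in Lemma \ref{local}, one has
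$$\rk_3(3^eD(\CO))\leq\rk_2D(\CO)+4n .$$

(2) If $K$ is real and abelian over $\BQ$, there is an integer $k\geq0$ such that every order $\CO$ in $K$ satisfies
$$\rk_3(3^kD(\CO))\leq\rk_2D(\CO)+n-1 .$$
\end{prop}

\begin{proof}
Suppose that the image of $U$ in $\bigoplus_pL_p$ is generated by $d$ elements. Lemma \ref{local} and (\ref{kernel}) give
\begin{equation}\label{sum}
\rk_3\Big(3^e\bigoplus_{p\geq5}L_p\Big)\leq\rk_2\Big(\bigoplus_pL_p\Big)\leq\rk_2D(\CO)+d .
\end{equation}
One can always take $d=n$. The structure of local unit groups gives $\rk_3L_2\leq n$ and $\rk_3L_3\leq2n$. This proves (1).

In (2) one can take $d=n-1$, because $-1\in\CO^\times$. By Brumer's theorem \cite{Br}, the closure of $U$ in $(\CO_K\otimes\BZ_3)^\times$ has $\BZ_3$-rank $n-1$. It consists of elements of norm $\pm1$. Together with $\BZ_3^\times$ it therefore generates a subgroup of finite index. Moreover, the $3$-part of $L_2$ has order less than $2^n$. Hence the $3$-part of $\coker(U\to L_2\oplus L_3)$ is killed by a power $3^{e'}$ which does not depend on $\CO$. This means that the $3$-part of $3^{e'}D(\CO)$ lies in the image of $\bigoplus_{p\geq5}L_p$. By (\ref{sum}), the integer $k=e+e'$ has the required property.
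\end{proof}

\begin{cor}\label{barrier}
If every finite abelian group is the class group of an order in a number field, then infinitely many number fields have class number a power of $3$.
\end{cor}

\begin{proof}
For $s\geq1$, choose an order $\CO_s$ in a field $K_s$ with $\Pic(\CO_s)\cong(\BZ/3^s)^s$. The quotient $\Cl(K_s)$ is a $3$-group. Suppose that one field $K$, of degree $n$ and class number $3^a$, occurs for infinitely many $s$. For these $s$, the group $D(\CO_s)$ has odd order and contains $3^a\Pic(\CO_s)$. Hence $\rk_3(3^eD(\CO_s))=s$ when $s>a+e$. For large $s$ this contradicts Proposition \ref{nec}(1).
\end{proof}

For $K=\BQ(\sqrt5)$ one can be more precise. This field has class number one, and $U$ is generated by $-1$ and the unit $\epsilon=(1+\sqrt5)/2$ of norm $-1$. Its orders are the rings $\CO_f=\BZ+f\CO_K$, of discriminant $5f^2$. The group $C(5f^2)$ is the group of invertible ideals of $\CO_f$ modulo principal ideals with a generator of positive norm. The analogue of (\ref{kernel}) is therefore
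\begin{equation}\label{narrow}
C(5f^2)\cong\coker\Big(U\longrightarrow\{\pm1\}\oplus\bigoplus_pL_p\Big),
\end{equation}
where the first component of the map is the norm.

\begin{prop}\label{nec5}
For every $f\geq1$ and every odd prime $\ell$, one has
$$\rk_\ell\Pic(\CO_f)\leq\rk_2\Pic(\CO_f)+1\quad\text{and}\quad\rk_\ell C(5f^2)\leq\rk_2C(5f^2).$$
\end{prop}

\begin{proof}
Let $t$ be the number of primes other than $2$ and $5$ which divide $f$. If $p$ is such a prime and $a=\ord_pf$, then $L_p$ is cyclic of even order $p^{a-1}(p-(\frac5p))$. The image of $U$ in (\ref{kernel}) and in (\ref{narrow}) is generated by $\epsilon$. Hence
$$\rk_2\Pic(\CO_f)\geq t-1\quad\text{and}\quad\rk_2C(5f^2)\geq t .$$

If $f$ is even, the odd part of $L_2$ is $\BF_4^\times$, which is generated by $\epsilon$. If $a=\ord_5f$, then $L_5$ has order $5^a$. In terms of Fibonacci numbers, $\epsilon^j=F_{j-1}+F_j\epsilon$ and $\ord_5F_j=\ord_5j$. So $\epsilon$ generates $L_5$. Since $3$ and $5^a$ are coprime, $\epsilon$ generates the odd part of $L_2\oplus L_5$. The odd parts of $\Pic(\CO_f)$ and $C(5f^2)$ are therefore quotients of $\bigoplus_{p\nmid10}L_p$, which has $t$ generators.
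\end{proof}

\section{Primes with prescribed reduction of units}

In this section and the next, $q$ is a prime and $K$ is a subfield of $\BQ(\cos(2\pi/q))$ of degree $n\geq2$. Thus $q\geq5$, and $K/\BQ$ is cyclic, totally ramified at $q$ and unramified elsewhere. Fix a generator $\sigma$ of $\Gal(K/\BQ)$. Put $r=n-1$ and write $U=\{\pm1\}\times U_0$, where $U_0$ is free with basis $u_1,\dots,u_r$. We write $U^m$ and $U_0^m$ for the subgroups of $m$-th powers.

\begin{lem}\label{kummer}
(1) For every $m\geq1$, an element of $U_0$ which is an $m$-th power in $\BQ^{ab}$ lies in $U_0^m$.

(2) The image $V$ of the endomorphism $u\mapsto\sigma(u)/u$ of $U/U^2$ has dimension $r$ over $\BF_2$.
\end{lem}

\begin{proof}
(1) First let $m=\ell$ be prime, and let $u\in U_0$ be an $\ell$-th power in $\BQ^{ab}$. If $\ell$ is odd, the real root of $X^\ell-u$ generates a real Galois extension of $K$. So this polynomial is reducible, and $u\in U_0^\ell$.

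Let $\ell=2$ and suppose that $u$ is not a square in $K$. The field $K(\sqrt u)$ is abelian of degree $2n$ over $\BQ$, and it is unramified over $K$ at all odd primes. Its inertia group at $q$ has order $n$. The fixed field of this group is a quadratic field unramified at all odd primes, so it is $\BQ(\sqrt d)$ with $d\in\{-1,2,-2\}$. Then $K(\sqrt u)=K(\sqrt d)$, and $du$ is a square in $K$. Since $2$ is unramified in $K$, one has $d=-1$. Thus $u\in-U_0^2$, which contradicts $u\in U_0$.

Now let $u=w^m$ with $w\in\BQ^{ab}$, and let $\ell$ be a prime divisor of $m$. Then $u=v^\ell$ with $v\in U_0$, and $v$ differs from $w^{m/\ell}$ by a root of unity. So $v$ is an $(m/\ell)$-th power in $\BQ^{ab}$, and we conclude by induction on $m$.

(2) If $\sigma(u)/u\in U^2$, then $K(\sqrt u)$ is Galois over $\BQ$. Its Galois group is a central extension of a cyclic group, hence abelian. By (1), one has $u\in\pm U^2$. So the kernel of the endomorphism has dimension one, while $U/U^2$ has dimension $n$.
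\end{proof}

The next statement belongs to the circle of results in \cite{CW} and \cite{Le}. We give the proof, whose analytic part is Hooley's argument \cite{Ho}.

\begin{prop}\label{primes}
Let $m$ be a positive even integer, let $\eta\in U\setminus\{\pm1\}$, and let $\phi:U\to\{\pm1\}$ be a character with $\phi(-1)=-1$. Let $S$ be a finite set of primes which contains the prime divisors of $qm$ and every prime $\ell$ such that $\eta$ is an $\ell$-th power in $K$.

Then there are infinitely many primes $p\notin S$ which split completely in $K$ and have a prime $\fp$ of $K$ above them such that

(a) $p-1=mc$, where the integer $c$ has no prime divisor in $S$;

(b) $u^c\equiv\phi(u)\pmod\fp$ for all $u\in U$;

(c) for every prime $\ell\mid c$, the unit $\eta$ is not an $\ell$-th power modulo $\fp$.
\end{prop}

\begin{proof}
Define $a=(a_\ell)\in\prod_\ell\BZ_\ell^\times=\Gal(\BQ^{ab}/\BQ)$ by
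$$a_\ell=\begin{cases}1+\ell^{\ord_\ell m}&\text{if }\ell\mid m,\\-1&\text{if }\ell\nmid m.\end{cases}$$
Since $m$ is even, $\ord_\ell(a_\ell-1)=\ord_\ell m$ for every $\ell$. Since $a_q\equiv\pm1\pmod q$, the automorphism $a$ fixes $K$.

Choose $\rho_j$ with $\rho_j^m=u_j$. By Lemma \ref{kummer}(1) and Kummer theory, the Galois group of $\BQ^{ab}(\rho_1,\dots,\rho_r)$ over $\BQ^{ab}$ is the product of $r$ copies of $\mu_m$. Hence $a$ has an extension $\tau$ with $\tau(\rho_j)=\phi(u_j)\rho_j$ for all $j$. Put
$$M=m\prod_{\ell\in S}\ell\quad\text{and}\quad F=K(\mu_M,\rho_1,\dots,\rho_r).$$
The field $F$ is Galois over $K$, and it is unramified over $\BQ$ at all primes outside $S$.

Let $\mathcal P$ be the set of primes $\fp$ of $K$ of prime norm $p\notin S$ whose Frobenius class in $\Gal(F/K)$ contains $\tau|_F$. By the Chebotarev density theorem, $\mathcal P$ has density $\delta>0$. For $\fp\in\mathcal P$, the prime $p$ splits completely in $K$ and $p\equiv a\pmod M$. This gives (a). Modulo a prime of $F$ above $\fp$ with Frobenius $\tau|_F$, one has
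$$u_j^c=\rho_j^{p-1}\equiv\tau(\rho_j)/\rho_j=\phi(u_j).$$
Also $(-1)^c=-1=\phi(-1)$, because $2\in S$. This gives (b).

If (c) fails for $\fp\in\mathcal P$, then $\fp$ splits completely in $K_\ell=K(\mu_\ell,\eta^{1/\ell})$ for some prime $\ell\notin S$. Such an $\ell$ is odd and unramified in $F$, so $[F(\mu_\ell):F]=\ell-1$. The polynomial $X^\ell-\eta$ is irreducible over $K$. It has no root in $F$, because $F/K$ is Galois and $\mu_\ell\not\subset F$. So it is irreducible over $F$, and
$$[FK_\ell:F]=[K_\ell:K]=\ell(\ell-1).$$
Fix $z\geq3$. We count the primes $\fp\in\mathcal P$ of norm at most $x$ which split completely in some $K_\ell$ with $\ell\notin S$, in four ranges of $\ell$.

(i) Let $\ell\leq z$. By the Chebotarev density theorem for $FK_\ell/K$, these primes have upper density at most
$$\sum_{\ell\geq3}\frac{\delta}{\ell(\ell-1)}\leq\frac\delta2 .$$

(ii) Let $z<\ell\leq\sqrt x/(\log x)^2$. Under ERH, the effective Chebotarev theorem \cite{LO} states that the number of primes of norm at most $x$ which split completely in a Galois extension $E/K$ is
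$$\frac{\Li(x)}{[E:K]}+O_K\big(\sqrt x\,\log(xR_E)\big),$$
where $R_E$ is the root discriminant of $E$ (see \cite[Th\'eor\`eme 4]{Se}). Since $\eta$ is a unit, $\log R_{K_\ell}\ll\log\ell$. There are $O(\sqrt x/(\log x)^3)$ primes $\ell$ in this range, so the count is
$$O\Big(\frac{x}{z\log x}+\frac{x}{(\log x)^2}\Big).$$

(iii) Let $\sqrt x/(\log x)^2<\ell\leq\sqrt x\log x$. One has $p\equiv1\pmod\ell$. By the Brun--Titchmarsh inequality and Mertens' theorem, the count is
$$\ll\frac{x}{\log x}\sum_\ell\frac1\ell\ll\frac{x\log\log x}{(\log x)^2}.$$

(iv) Let $\ell>\sqrt x\log x$. The order of $\eta$ modulo $\fp$ is at most $y=\sqrt x/\log x$. So $\fp$ divides the non-zero element $\prod_{1\leq j\leq y}(\eta^j-1)$, whose norm has absolute value $\exp(O(y^2))$. The count is $O(x/(\log x)^2)$.

Thus the primes of $\mathcal P$ which satisfy (c) have lower density at least $\delta/2-O(1/z)$. This is positive for large $z$.
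\end{proof}

\section{Orders in real fields of prime conductor}

We keep the notation of \S3. Our orders are obtained by identifying the residue fields at pairs of conjugate primes.

\begin{prop}\label{glue}
Let $t\geq1$. For $1\leq i\leq t$, let $m_i$ be a positive even integer and let $\phi_i:U\to\{\pm1\}$ be a character with $\phi_i(-1)=-1$. Then there are infinitely many orders $\CO$ in $K$ which admit an isomorphism
$$\bigoplus_pL_p\cong Z\oplus\bigoplus_{i=1}^t\mu_{m_i}$$
with the following properties.

(1) The order of $Z$ is prime to $m_1\cdots m_t$, and $U$ maps onto $Z$.

(2) The image of $u\in U$ in $\mu_{m_i}$ is $\phi_i(\sigma(u)/u)$ for $1\leq i\leq t$.
\end{prop}

\begin{proof}
Put $\eta=\sigma(u_1)/u_1$. Then $\eta\neq\pm1$, since $u_1^2\notin\BQ$. Let $S_1$ be a finite set of primes which contains the prime divisors of $qm_1\cdots m_t$ and every $\ell$ such that $\eta$ is an $\ell$-th power in $K$.

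We choose primes $\fp_i\mid p_i$ successively. Apply Proposition \ref{primes} to $m_i,\eta,\phi_i,S_i$, and write $p_i-1=m_ic_i$. Let $S_{i+1}$ be the union of $S_i$ and the set of prime divisors of $p_ic_i$. Then the $p_i$ are distinct, and the $c_i$ are pairwise coprime and prime to $m_1\cdots m_t$.

Define
$$\CO=\{x\in\CO_K:\ \sigma(x)\equiv x\pmod{\fp_i}\ \text{ for }1\leq i\leq t\}.$$
The primes $\fp_i$ and $\sigma^{-1}\fp_i$ are distinct, and the $i$-th condition says that the image of $x$ in
$$\CO_K/\fp_i\times\CO_K/\sigma^{-1}\fp_i=\BF_{p_i}\times\BF_{p_i}$$
lies in the diagonal. So $\CO$ is an order of index $p_1\cdots p_t$ in $\CO_K$. The map $x\mapsto\sigma(x)/x\bmod\fp_i$ identifies $L_{p_i}$ with $\BF_{p_i}^\times$, and all other $L_p$ are trivial.

Since $c_i$ and $m_i$ are coprime, the map $x\mapsto(x^{m_i},x^{c_i})$ identifies $\BF_{p_i}^\times$ with the product of its cyclic subgroups of orders $c_i$ and $m_i$. Call the first one $Z_i$, and identify the second with $\mu_{m_i}$. Then (2) follows from Proposition \ref{primes}(b). By Proposition \ref{primes}(c), the image of $u_1$ generates each $Z_i$. As the $c_i$ are pairwise coprime, it generates $Z=\bigoplus_iZ_i$. This proves (1).

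Since $p_1$ can be arbitrarily large, we obtain infinitely many orders.
\end{proof}

We can now realize a given group by choosing the signs $\phi_i$ suitably.

\begin{thm}\label{main}
Let $A$ be a finite abelian group with $\rk_\ell A\leq\rk_2A+n-1$ for all primes $\ell$. Then $D(\CO)\cong A$ for infinitely many orders $\CO$ in $K$. On the other hand, for all large $j$ there is no order $\CO$ in $K$ with $D(\CO)\cong(\BZ/3^j)^n$.
\end{thm}

\begin{proof}
Put $s=\rk_2A$ and $t=s+r$. By assumption, one can write
$$A\cong\bigoplus_{i=1}^s\BZ/2^{a_i}\ \oplus\ \bigoplus_{i=1}^t\BZ/b_i$$
with $a_i\geq1$ and odd $b_i\geq1$. Set
$$m_i=\begin{cases}2^{a_i}b_i&\text{if }1\leq i\leq s,\\2b_i&\text{if }s<i\leq t.\end{cases}$$

The characters $\phi$ of $U/U^2$ with $\phi(-1)=-1$ form the complement of a hyperplane in the dual space, so they span that space. Their restrictions therefore span the dual of $V$, which has dimension $r$ by Lemma \ref{kummer}(2). Choose such characters $\phi_{s+1},\dots,\phi_t$ whose restrictions form a basis of the dual of $V$. Put $\phi_i=\phi_t$ for $i\leq s$.

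Let $\CO$ be an order given by Proposition \ref{glue} for these data. The groups $Z$ and $\bigoplus_i\mu_{m_i}$ have coprime orders, so the image of $U$ in their sum is the direct sum of its two projections. By (\ref{kernel}),
$$D(\CO)\cong\Big(\bigoplus_{i=1}^t\mu_{m_i}\Big)\Big/B,\qquad B=\{(\phi_1(v),\dots,\phi_t(v)):v\in V\}.$$
The group $B$ is a $2$-group, so the odd part of $D(\CO)$ is $\bigoplus_{i=1}^t\BZ/b_i$. The $2$-part of $\bigoplus_i\mu_{m_i}$ is
$$\Big(\bigoplus_{i=1}^s\mu_{2^{a_i}}\Big)\oplus\{\pm1\}^r,$$
and $B$ projects isomorphically onto the second summand. Hence $B$ is a complement of the first summand, and the $2$-part of $D(\CO)$ is $\bigoplus_{i=1}^s\BZ/2^{a_i}$. Thus $D(\CO)\cong A$.

The last assertion holds for $j>k$, with $k$ as in Proposition \ref{nec}(2).
\end{proof}

\begin{cor}\label{241}
Let $A$ be a finite abelian group with $\rk_\ell A\leq\rk_2A+119$ for all primes $\ell$. Then $A\cong\Pic(\CO)$ for infinitely many orders $\CO$ in $\BQ(\cos(2\pi/241))$. This applies to every finite abelian group with at most $119$ generators, and to every abelian group of order less than $3^{120}$.
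\end{cor}

\begin{proof}
The field has degree $120$. Miller \cite[Theorem 1.1]{Mi} proved under ERH that its class number is one. So $\Pic(\CO)=D(\CO)$, and Theorem \ref{main} applies. A group which violates the hypothesis has $\rk_\ell A\geq120$ for some odd prime $\ell$.
\end{proof}

\section{Application to binary quadratic forms}

In this section $q=5$ and $K=\BQ(\sqrt5)$. A finite abelian group $A$ is a direct sum of cyclic groups of even order if and only if $\rk_\ell A\leq\rk_2A$ for all primes $\ell$. The empty sum is allowed.

\begin{thm}\label{forms}
Let $A$ be a finite abelian group.

(1) There is $f\geq1$ with $C(5f^2)\cong A$ if and only if $\rk_\ell A\leq\rk_2A$ for all primes $\ell$.

(2) There is $f\geq1$ with $\Pic(\CO_f)\cong A$ if and only if $\rk_\ell A\leq\rk_2A+1$ for all primes $\ell$.

In each case, if there is one such $f$, there are infinitely many.
\end{thm}

\begin{proof}
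Both conditions are necessary by Proposition \ref{nec5}. In (2), the existence of infinitely many $f$ is the case $n=2$ of Theorem \ref{main}.

For (1), write $A\cong\bigoplus_{i=1}^t\BZ/m_i$ with all $m_i$ even. If $t=0$, take $f=5^a$ with any $a\geq0$. By the proof of Proposition \ref{nec5}, the unit $\epsilon$ generates $\{\pm1\}\oplus L_5$. So $C(5f^2)$ is trivial by (\ref{narrow}).

If $t\geq1$, apply Proposition \ref{glue} to $m_1,\dots,m_t$, taking each $\phi_i$ to be the sign at a real place. Write the resulting order as $\CO_f$. The order of $Z$ is prime to that of $\{\pm1\}\oplus\bigoplus_i\mu_{m_i}$. Hence (\ref{narrow}) gives
$$C(5f^2)\cong\Big(\{\pm1\}\oplus\bigoplus_{i=1}^t\mu_{m_i}\Big)\Big/\langle w\rangle,$$
where $w$ is the image of $\epsilon$. All coordinates of $w$ are $\pm1$, and the first one is $N_{K/\BQ}(\epsilon)=-1$. So $\langle w\rangle$ is a complement of $\bigoplus_i\mu_{m_i}$, and $C(5f^2)\cong A$.
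\end{proof}

\begin{cor}\label{genus}
Every finite abelian group is isomorphic to the principal genus of discriminant $5f^2$ for infinitely many $f$.
\end{cor}

\begin{proof}
Write the group as $\bigoplus_i\BZ/n_i$. By Theorem \ref{forms}(1), there are infinitely many $f$ with $C(5f^2)\cong\bigoplus_i\BZ/2n_i$. The subgroup of squares is then isomorphic to $\bigoplus_i\BZ/n_i$.
\end{proof}

This is special to two variables. For indefinite forms in three or more variables, the corresponding group of classes in a genus is killed by $2$ (see \cite{Kn}).

\begin{exam}
The traces of $\epsilon^7$ and $\epsilon^{23}$ are $29$ and $139\cdot461$. So $\sigma(\epsilon)/\epsilon$ has order $14$ modulo a prime above $29=4\cdot7+1$, and order $46$ modulo a prime above $139=6\cdot23+1$. By (\ref{kernel}) and (\ref{narrow}),
$$\Pic(\CO_{139})\cong\BZ/3,\qquad C(5\cdot29^2)\cong\BZ/4,\qquad C(5\cdot29^2\cdot139^2)\cong\BZ/4\oplus\BZ/6 .$$
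By Proposition \ref{nec5}, no order in $\BQ(\sqrt5)$ has class group $(\BZ/3)^2$. By Theorem \ref{main}, this group does occur in the cubic field $\BQ(\cos(2\pi/7))$, which has class number one.
\end{exam}

\end{document}
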